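\documentclass[a4paper,11pt]{amsart}
\newcommand{\x}{\operatorname\ell}

\begin{document}
\title{Five Factors Without the Pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short direct proof of Volkov's relation
\begin{equation*}
 \x(x)\x(y)=\x\left((1-x)^{-1}y\right)
 \x\left(-x(1-x-y)^{-1}y\right)\x\left(x(1-y)^{-1}\right)
\end{equation*}
for the q-exponential series \(\x\) in variables obeying \(yx=qxy\). Moving \(y\) once through the right hand side produces the recursion that defines \(\x(x)\), and setting \(x=0\) supplies the remaining factor \(\x(y)\). No use is made of the q-binomial formula, of Sch\"utzenberger's formula, or of the pentagon identity.
\end{abstract}
\maketitle

\section{Exchange Rule}
Let \(\x\) denote the q-exponential series
\begin{equation*}
 \x(z)=\sum_{n=0}^\infty\frac{z^n}{(q)_n},\qquad
 (q)_0=1,\quad(q)_n=(1-q^n)(q)_{n-1}.
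\end{equation*}
Of the scalar \(q\) we ask only what this definition does, namely that \(1-q^n\) be invertible for all \(n\geq1\). We work in the algebra of formal series \(\sum_{m,n\geq0}c_{mn}x^my^n\), multiplied according to
\begin{equation*}
 yx=qxy.
\end{equation*}
There \(\x(a)\) and \((1-a)^{-1}\) make sense for every \(a\) without constant term.

Since \(q^n/(q)_n=1/(q)_n-1/(q)_{n-1}\), we have \(\x(qz)=(1-z)\x(z)\). Hence, if \(ba=qab\), then \(b\x(a)=\x(qa)b=(1-a)\x(a)b\). We will call this well-known fact the ``exchange rule'', and write it as
\begin{equation*}
 \x(a)\,b=(1-a)^{-1}b\,\x(a)\qquad\text{whenever }ba=qab.
\end{equation*}
It is the only identity for \(\x\) that the proof requires.

\section{Five-factor Relation}
Give names to the three arguments in Volkov's relation~\cite{v},
\begin{equation*}
 u=(1-x)^{-1}y,\qquad v=-x(1-x-y)^{-1}y,\qquad w=x(1-y)^{-1},
\end{equation*}
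and let us move \(y\) from right to left through the product
\begin{equation*}
 R=\x(u)\x(v)\x(w).
\end{equation*}

First, \(yw=qwy\), and so the exchange rule gives
\begin{equation*}
 \x(w)\,y=s\,\x(w),\qquad\text{where }s=(1-w)^{-1}y.
\end{equation*}
Next, \(1-x-y=(1-w)(1-y)\), whence
\begin{equation*}
 v=-ws\qquad\text{and}\qquad(1-w)(1-v)=1-w+wy=1-x.
\end{equation*}
From \(yw=qwy\) we get \(sw=qws\), and from that \(sv=qvs\). So the rule applies again:
\begin{equation*}
 \x(v)\,s=(1-v)^{-1}(1-w)^{-1}y\,\x(v)=(1-x)^{-1}y\,\x(v)=u\,\x(v).
\end{equation*}
Lastly, \(u\) commutes with \(\x(u)\). Altogether \(Ry=uR\), that is,
\begin{equation*}
 (1-x)Ry=yR.
\end{equation*}

Now expand \(R=\sum_{n\geq0}x^nr_n(y)\). Then \(yR=\sum_{n\geq0}q^nx^nr_n(y)y\), and comparing coefficients turns the last equation into \(r_n-r_{n-1}=q^nr_n\) for \(n\geq1\). Thus \(r_n=r_0/(q)_n\), which says that \(R=\x(x)r_0(y)\). Setting \(x=0\) is an algebra homomorphism that sends \(u,v,w\) to \(y,0,0\), so \(r_0=\x(y)\). We have therefore proved that
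\begin{equation*}
 \x(x)\x(y)=\x\left((1-x)^{-1}y\right)
 \x\left(-x(1-x-y)^{-1}y\right)\x\left(x(1-y)^{-1}\right).
\end{equation*}

The argument is the q-counterpart of the usual proof of the five-term dilogarithm relation, in which one differentiates in \(x\) and fixes the constant of integration at \(x=0\). The rest of this note relates it to earlier work and is not needed for the proof.

\section{Pentagon Route}
Volkov~\cite{v} reaches the same relation in several stages. He begins with the q-binomial formula and derives in turn the formulas of Sch\"utzenberger~\cite{s}, of Faddeev and Volkov~\cite{fv}, and of Faddeev and Kashaev~\cite{fk}:
\begin{align*}
 \x(x)\x(y)&=\x(x+y),\\
 \x(y)\x(x)&=\x(x+y-xy),\\
 \x(y)\x(x)&=\x(x)\x(-xy)\x(y).
\end{align*}
The last of these, the pentagon identity, lets him rewrite \(\x(x)\x(y)\) as a product of eleven q-exponentials and inverse q-exponentials. He groups these into conjugates of \(\x(y)\), \(\x(-xy)\) and \(\x(x)\), and evaluates the three conjugates. Of all this, our proof retains just the exchange rule and the factorization of \(1-x-y\).

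The derivations for formal series that I know of all go through the pentagon identity. In particular, Kashaev and Nakanishi~\cite{kn}, who extend the relation to periods of quantum cluster algebras, pass from identities of pentagon type to those of five-factor type by Volkov's method. The analog for the modular quantum dilogarithm was obtained by Faddeev~\cite{f}, by computing the fifth power of an integral operator.

The idea of recognizing a product of q-exponentials by its commutation relations is an old one. Faddeev and Volkov~\cite[Section~3]{fv} outline a verification of their formula along these lines, testing both sides against an auxiliary q-commuting pair, and Faddeev and Kashaev~\cite[Section~3]{fk} argue similarly at roots of unity. What we add is that for the five-factor relation a single test, against \(y\) itself, is enough, so that no intermediate product formula has to be established.

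\section{Three-factor Relations}
The computation of Section~2 also shows that the relation falls into two halves. The factor \(\x(u)\) affected nothing there except the value of \(r_0\), and leaving it out gives
\begin{equation*}
 \x(x)=\x(v)\x(w).
\end{equation*}
As for the other half, iterating the exchange rule yields \(\x(a)b^n=((1-a)^{-1}b)^n\x(a)\). Hence, for \(a\) and \(b\) without constant terms and with \(ba=qab\),
\begin{equation*}
 \x(a)\x(b)=\x\left((1-a)^{-1}b\right)\x(a),
\end{equation*}
a companion of a formula found in Koornwinder's survey~\cite[Section~3]{k}. In particular, \(\x(x)\x(y)=\x(u)\x(x)\).

This offers a shortcut even to the reader who takes for granted Sch\"utzenberger's formula \(\x(a+b)=\x(a)\x(b)\) for such pairs~\cite{s}. Take \(a=w\) and \(b=-wy\), a pair of the kind used in~\cite{fk}. Then \(a+b=x\) and \((1-a)^{-1}b=v\), and the five-factor relation follows in one line:
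\begin{equation*}
 \x(x)\x(y)=\x(u)\x(x)=\x(u)\x(w)\x(-wy)=\x(u)\x(v)\x(w).
\end{equation*}

\begin{thebibliography}{9}
\bibitem{v}A.~Yu.~Volkov, \emph{Pentagon identity revisited I}, arXiv:1104.2267; published as \emph{Pentagon identity revisited}, Int. Math. Res. Not. IMRN (2012), no.~20, 4619--4624.
\bibitem{s}M.~P.~Sch\"utzenberger, \emph{Une interpr\'etation de certaines solutions de l'\'equation fonctionnelle: \(F(x+y)=F(x)F(y)\)}, C. R. Acad. Sci. Paris \textbf{236} (1953), 352--353.
\bibitem{fv}L.~Faddeev and A.~Yu.~Volkov, \emph{Abelian current algebra and the Virasoro algebra on the lattice}, Phys. Lett. B \textbf{315} (1993), 311--318; arXiv:hep-th/9307048.
\bibitem{fk}L.~D.~Faddeev and R.~M.~Kashaev, \emph{Quantum dilogarithm}, Modern Phys. Lett. A \textbf{9} (1994), 427--434; arXiv:hep-th/9310070.
\bibitem{kn}R.~M.~Kashaev and T.~Nakanishi, \emph{Classical and quantum dilogarithm identities}, SIGMA \textbf{7} (2011), 102, 29 pages; arXiv:1104.4630.
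\bibitem{f}L.~D.~Faddeev, \emph{Volkov pentagon for the modular quantum dilogarithm}, Funct. Anal. Appl. \textbf{45} (2011), no.~4, 291--296; arXiv:1201.6464.
\bibitem{k}T.~H.~Koornwinder, \emph{Special functions and q-commuting variables}, in: Special Functions, q-Series and Related Topics, Fields Inst. Commun. \textbf{14}, Amer. Math. Soc., 1997, 131--166; arXiv:q-alg/9608008.
\end{thebibliography}
\end{document}
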